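\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Generalised Pinsker Inequalities by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reid and Williamson expressed the best lower bound on an $f$-divergence, given $n$ generalised variational divergences, as an $n$-dimensional minimisation. We solve this minimisation for every $n$ and every convex $f$. The bound is a single integral whose integrand is given by an $n$-step recursion, and a second recursion gives extremal distributions. For the Hellinger, $\chi^2$ and triangular divergences we obtain a finite algebraic formula for all $n$. For Kullback-Leibler divergence we show that there is no Liouvillian formula even when $n=1$. The proof uses a reflection of priors, determined by $f$, under which all but a few of the concavity constraints on a Bayes risk curve can be discarded.
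\end{abstract}

\section{Introduction}

One way to compare two distributions $P$ and $Q$ is to ask how much an observation helps in deciding between them. When $P$ has prior probability $\pi$, the reduction in the probability of error is the generalised variational divergence $V_\pi(P,Q)$. The whole curve $\pi\mapsto V_\pi$ determines every $f$-divergence. What do finitely many of its values determine?

The oldest case is that of the single value $V=4V_{1/2}$, for which Pinsker's inequality gives $\KL\ge V^2/2$. Vajda~\cite{Vajda} asked for the best bound $\KL\ge L(V)$, and Fedotov et al.~\cite{FHT} found its graph, parametrised by $t>0$:
\begin{equation}\label{eq:fht}
V=2\coth t-\frac1t-\frac{t}{\sinh^2t},\qquad
L=\ln\frac{t}{\sinh t}+t\coth t-\frac{t^2}{\sinh^2t}.
\end{equation}
Reid and Williamson~\cite[Theorem 6]{RW} allowed any $f$ and any priors $\pi_1<\dots<\pi_n$. Their bound is a minimum over an $n$-dimensional box, and they worked out examples for $n=1$. Guntuboyina et al.~\cite{GSS} later gave a convex programme for the version with inequality constraints, and Davis et al.~\cite{DOR} treated the analogous problem in option pricing by semi-infinite linear programming (see Appendix~\ref{sec:history}). For general $f$ and $n$, each of these answers is an optimisation problem that remains to be solved.

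The bound of~\cite{RW} is tight, so its value cannot be raised. We improve the theorem by evaluating the minimum. Theorem~\ref{thm:main} does this for all $n$ and all convex $f$, with no assumption of smoothness or boundedness. Theorem~\ref{thm:closed} gives closed forms for all $n$, of which the following is the simplest instance with $n>1$.

\begin{corollary}\label{cor:two}
Let $0<\pi_1<\pi_2<1$ and $\kappa:=\frac{\pi_1(1-\pi_2)}{\pi_2(1-\pi_1)}$. Define $\eps_1,\eps_2$ by
\[
(1-\pi_i)\eps_1+\pi_i\eps_2=\min(\pi_i,1-\pi_i)-V_{\pi_i}(P,Q),\qquad i=1,2.
\]
If $\eps_1\eps_2\le\kappa^2(1-\eps_1)(1-\eps_2)$, the Hellinger divergence satisfies
\[
h^2\ge 2-2\sqrt{\eps_1(1-\eps_2)}-2\sqrt{\eps_2(1-\eps_1)} .
\]
Otherwise
\[
h^2\ge 2-2\sqrt{\bigl(\eps_1+\kappa(1-\eps_1)\bigr)\bigl(1-\eps_2+\eps_2/\kappa\bigr)} .
\]
Both bounds are attained.
\end{corollary}

For example, $V_{1/3}=V_{2/3}=1/30$ forces $h^2\ge0.1$, whereas either value alone forces only $h^2\ge0.055\ldots$.

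Our method is to pair each prior with a mirror image on the other side of the nearest sample point to its left. We then build a curve from left to right, making each value as large as concavity permits given the data and the value at the mirror image. This curve need not be concave, and so need not be a Bayes risk curve. It nevertheless has the same weighted integral as the optimal one.

Section~\ref{sec:background} fixes notation and recalls what we need from earlier work. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Appendix~\ref{sec:history} compares them with the literature.

\section{Background Results and Notation}\label{sec:background}

\subsection{Notational Conventions}

We use $\wedge$ and $\vee$ for minimum and maximum, and set $\sup\emptyset:=0$. Densities of $P$ and $Q$ with respect to a common dominating measure are written $p$ and $q$. Throughout, $n\ge1$ and $0=\pi_0<\pi_1<\dots<\pi_n<\pi_{n+1}=1$ are fixed.

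\subsection{Integral Representations of $f$-divergences}

For convex $f\colon(0,\infty)\to\mathbb R$ with $f(1)=0$, let $\II_f(P,Q):=\int qf(p/q)$, the integrand being defined by its limits where $p$ or $q$ vanishes. The \emph{risk curve} of $(P,Q)$ is the 0-1 Bayes risk
\[
\psi(\pi):=\int \pi p\wedge(1-\pi)q ,
\]
and $V_\pi:=\pi\wedge(1-\pi)-\psi(\pi)$. A risk curve is concave and satisfies $0\le\psi(\pi)\le\pi\wedge(1-\pi)$.

The function $\bar\Gamma(\pi):=\pi f((1-\pi)/\pi)$ is convex on $(0,1)$. Let $\Gamma$ be its right derivative and $\gamma$ the measure $d\Gamma$. For smooth $f$, this measure has density $\pi^{-3}f''((1-\pi)/\pi)$.

\begin{theorem}[\cite{OV,LV}]\label{thm:rep}
For all $f$, $P$ and $Q$, \ $\II_f(P,Q)=\int_{(0,1)}V_\pi(P,Q)\,\gamma(d\pi)$.
\end{theorem}

\subsection{Risk Curves Consistent with the Data}

The \emph{data} are the numbers $\psi_i:=\pi_i\wedge(1-\pi_i)-V_{\pi_i}$, with $\psi_0=\psi_{n+1}=0$. Let $\ell$ be their piecewise linear interpolant and $s_i$ its slope on $[\pi_i,\pi_{i+1}]$. With $s_{-1}:=1$ and $s_{n+1}:=-1$, put
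\[
w_i:=s_{i-1}-s_i,\qquad v_i:=(1-\pi_i,\pi_i),\qquad i=0,\dots,n+1 .
\]
Data taken from a risk curve have all $w_i\ge0$, and we assume this from now on.

A \emph{splitting} is a choice of $A_i,B_i\ge0$ with $A_i+B_i=w_i$ for $i=0,\dots,n+1$ and $B_0=A_{n+1}=0$. It defines the function
\[
T(\pi):=A_i(\pi-\pi_i)\wedge B_{i+1}(\pi_{i+1}-\pi),\qquad \pi\in[\pi_i,\pi_{i+1}].
\]
The next lemma is essentially the geometric argument of~\cite{RW}; compare also~\cite{GSS,DOR}.

\begin{lemma}\label{lem:split}
(a) If $\psi$ is concave, $0\le\psi(\pi)\le\pi\wedge(1-\pi)$, and $\psi(\pi_i)=\psi_i$ for all $i$, then $\ell\le\psi\le\ell+T$ for some splitting.

(b) For any splitting, $(P\{i\},Q\{i\}):=A_iv_i+B_{i+1}v_{i+1}$ defines distributions on $\{0,\dots,n\}$ with risk curve $\ell+T$.
\end{lemma}

\begin{proof}
(a) Concavity gives $\psi\ge\ell$. For $1\le i\le n$ let $d_i\in[s_i,s_{i-1}]$ be a supergradient of $\psi$ at $\pi_i$, and let $d_0:=1$, $d_{n+1}:=-1$. Then $\psi(\pi)\le\psi_i+d_i(\pi-\pi_i)$ for all $i$ and $\pi$. Take $A_i:=d_i-s_i$ and $B_i:=s_{i-1}-d_i$.

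(b) Let $G_j(\pi):=\pi(1-\pi_j)\wedge(1-\pi)\pi_j$. The function $\sum_jw_jG_j$ is piecewise linear and vanishes at $0$ and $1$, and its slope drops by $w_j$ at each interior $\pi_j$. It therefore equals $\ell$. Comparing slopes at $0$ and $1$ gives $\sum_jw_jv_j=(1,1)$, so $P$ and $Q$ are probability distributions. Finally,
\[
\pi P\{i\}\wedge(1-\pi)Q\{i\}-A_iG_i(\pi)-B_{i+1}G_{i+1}(\pi)
\]
equals $T(\pi)$ on $[\pi_i,\pi_{i+1}]$ and zero elsewhere. Summing over $i$ proves (b).
\end{proof}

Thus, among pairs with the given data,
\begin{equation}\label{eq:rw}
\inf\II_f(P,Q)=\inf_{\text{splittings}}\int\bigl[\pi\wedge(1-\pi)-\ell(\pi)-T(\pi)\bigr]\gamma(d\pi).
\end{equation}
This is the theorem of Reid and Williamson in our notation.

\section{Main Result}\label{sec:main}

To allow $\gamma$ to have atoms and gaps, we use $u=\Gamma(\pi)$ as the variable. On $J:=(\inf\Gamma,\sup\Gamma)$ define $x(u):=\inf\{\pi\colon\Gamma(\pi)\ge u\}$. This is a non-decreasing map into $(0,1)$ that carries Lebesgue measure to $\gamma$. With $\Gamma(0):=\inf\Gamma$, let
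\[
J_i:=\bigl(\Gamma(\pi_i),\Gamma(\pi_{i+1}-)\bigr),\qquad i=0,\dots,n .
\]
On $J_i$ we have $\pi_i<x<\pi_{i+1}$, and elsewhere in $J$ we have $x\in\{\pi_1,\dots,\pi_n\}$ almost everywhere. If $\gamma$ has a positive density, the reader may identify $u$ with $\pi=x(u)$, $J_i$ with $(\pi_i,\pi_{i+1})$, and $du$ with $\gamma(\pi)d\pi$.

The \emph{mirror image} of $u\in J_i$, $i\ge1$, is the point $u^\circ\in J_{i-1}$ such that
\begin{equation}\label{eq:mirror}
\int_{u^\circ}^{u}\bigl(x(s)-\pi_i\bigr)\,ds=0 .
\end{equation}
There is at most one such point, and it does not depend on the data. Points of $J_0$ have no mirror image. Table~\ref{tab:mirror} lists some examples.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\hline
Divergence & $f(t)$ & $\gamma(\pi)$ & Equation (\ref{eq:mirror})\\
\hline
$\KL$ & $t\ln t$ & $\frac1{\pi^2(1-\pi)}$ & $\tau_i=\frac{t-t^\circ}{\ln t-\ln t^\circ}$\\
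Hellinger $h^2$ & $(\sqrt t-1)^2$ & $\frac1{2[\pi(1-\pi)]^{3/2}}$ & $\tau_i=\sqrt{t\,t^\circ}$\\
Pearson $\chi^2$ & $(t-1)^2$ & $\frac2{\pi^3}$ & $\tau_i=\frac{t+t^\circ}2$\\
Triangular $\Delta$ & $\frac{(t-1)^2}{t+1}$ & $8$ & $\pi_i=\frac{\pi+\pi^\circ}2$\\
\hline
\end{tabular}
\caption{The mirror image $\pi^\circ$ of $\pi$ in $\pi_i$. In the last column $t$, $t^\circ$ and $\tau_i$ are the values of $(1-\pi)/\pi$ at $\pi$, $\pi^\circ$ and $\pi_i$.}\label{tab:mirror}
\end{table}

\begin{theorem}\label{thm:main}
Let $f$ be any convex function with $f(1)=0$. For $i=0,\dots,n$ in turn, define on $J_i$
\begin{align}
r(u)&:=\begin{cases}w_i-\dfrac{e(u^\circ)}{\pi_i-x(u^\circ)}&\text{if $u^\circ$ exists},\\[2mm] w_i&\text{otherwise},\end{cases}\label{eq:r}\\
e(u)&:=r(u)\bigl(x(u)-\pi_i\bigr)\wedge w_{i+1}\bigl(\pi_{i+1}-x(u)\bigr),\label{eq:e}
\end{align}
and put $e:=0$ on the rest of $J$. Then all $P$ and $Q$ with the given data satisfy
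\begin{equation}\label{eq:main}
\II_f(P,Q)\ \ge\ \Lambda_f:=\int_J\bigl[x(u)\wedge(1-x(u))-\ell(x(u))-e(u)\bigr]\,du ,
\end{equation}
where the integral exists in $[0,\infty]$. Equality holds for the distributions on $n+1$ points that Lemma~\ref{lem:split}(b) associates with the splitting given by $B_{n+1}:=w_{n+1}$ and, for $k=n,\dots,1$,
\begin{equation}\label{eq:back}
A_k:=\sup_{u\in J_k}\left[r(u)\wedge B_{k+1}\frac{\pi_{k+1}-x(u)}{x(u)-\pi_k}\right],\qquad B_k:=w_k-A_k .
\end{equation}
\end{theorem}

Evaluating the integrand of (\ref{eq:main}) at a point takes at most $n$ reflections and $O(n)$ arithmetic operations. The first term in (\ref{eq:back}) is non-decreasing in $u$ and the second is non-increasing, so each supremum amounts to locating a crossing. The largest divergence consistent with the data is known to be that of the curve $\ell$. When it is finite, $\int_Je\,du$ is therefore exactly the uncertainty in $\II_f$ left by the data.

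The recursion can be understood as follows. For a risk curve $\psi$, concavity at three points $\pi^\circ<\pi_i<\pi$ in adjacent intervals says that
\[
\frac{(\psi-\ell)(\pi^\circ)}{\pi_i-\pi^\circ}+\frac{(\psi-\ell)(\pi)}{\pi-\pi_i}\le w_i .
\]
Suppose we keep this constraint for mirror pairs only, together with its two one-term versions. Reflection preserves the measure $|\pi-\pi_i|\,\gamma(d\pi)$, so the problem separates into matching problems on paths, one for each chain of reflections. Equations (\ref{eq:r}) and (\ref{eq:e}) are their greedy solution. The theorem shows that nothing is lost by dropping the other constraints.

For three divergences the reflections are linear maps of the plane, and the answer is algebraic. In each case we use linear coordinates $(a,b)$ in place of $(p,q)$ and write $\II_f=c+\int\Phi$, where $\Phi(a,b):=a\,g(b/a)$ is extended to $a=0$, $b\ge0$ by limits. For $1\le i\le n$ let $\theta_i$ be the ratio $b/a$ of $v_i$.
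\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
 & $(a,b)$ & $g(t)$ & $c$ & $R_i(a,b)$\\
\hline
$h^2$ & $(q,\,p)$ & $-2\sqrt t$ & $2$ & $(b/\theta_i,\ \theta_ia)$\\
$\chi^2$ & $(q,\,p-q)$ & $t^2$ & $0$ & $(a,\ 2\theta_ia-b)$\\
$\Delta$ & $(p+q,\,p-q)$ & $t^2$ & $0$ & $(a,\ 2\theta_ia-b)$\\
\hline
\end{tabular}
\end{center}
Put $\hat v_0:=v_0$, $\hat v_1:=v_1$ and $\hat v_i:=R_1R_2\cdots R_{i-1}v_i$ for $2\le i\le n+1$. Let $(a_i,b_i)$ be the coordinates of $w_i\hat v_i$. For non-empty $S\subseteq\{0,\dots,n+1\}$ let $t(S):=\sum_Sb_i/\sum_Sa_i\in(-\infty,\infty]$. Call $S$ an \emph{upper set} if it contains the neighbours of each of its even elements, and a \emph{lower set} if it contains the neighbours of each of its odd elements.

\begin{theorem}\label{thm:closed}
Let $\II_f$ be $h^2$, $\chi^2$ or $\Delta$, and suppose all $w_i>0$. Define
\begin{equation}\label{eq:maxmin}
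z_i:=\max_{\text{upper }U\ni i}\ \min_{\text{lower }D\ni i}t(U\cap D),\qquad i=0,\dots,n+1 .
\end{equation}
Then, with $C$ ranging over the level sets of $i\mapsto z_i$,
\begin{equation}\label{eq:closed}
\Lambda_f=c+\sum_C\Phi\Bigl(\sum_{i\in C}w_i\hat v_i\Bigr)+\sum_{i=2}^{n+1}w_i\bigl[\Phi(v_i)-\Phi(\hat v_i)\bigr].
\end{equation}
For $h^2$ the last sum vanishes, and the bound is $2-2\sum_C\sqrt{(\sum_Ca_i)(\sum_Cb_i)}$.
\end{theorem}

As a check, take $\chi^2$ with $n=1$ and $\pi_1=\frac12$. The vectors $(a_i,b_i)$ are $(0,\frac V2)$, $(1-\frac V2,0)$ and $(\frac V2,\frac V2)$. There is one level set if $V\le1$, and the level sets are $\{0,1\}$ and $\{2\}$ otherwise. This gives the bounds $V^2$ and $V/(2-V)$ found in~\cite{RW}.

Theorem~\ref{thm:closed} has no counterpart for $\KL$, whose reflection involves Lambert's $W$ function. A function is \emph{Liouvillian} if it is obtained from rational functions by finitely many algebraic operations, exponentials and indefinite integrals.

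\begin{proposition}\label{prop:liouville}
Vajda's function $L(V)$ is not Liouvillian on any open subinterval of $(0,2)$. In particular it is not elementary.
\end{proposition}

Finally, the bound extends to quantum states. For one prior this follows by applying the optimal measurement. For several priors the optimal measurements need not be compatible, but concavity is still available.

\begin{corollary}\label{cor:quantum}
Let $\rho,\sigma$ be density matrices, and take as data the least error probabilities $\psi_i=\frac12\bigl(1-\|\pi_i\rho-(1-\pi_i)\sigma\|_1\bigr)$. Then $\tr\rho(\ln\rho-\ln\sigma)\ge\Lambda_f$ with $f(t)=t\ln t$, and equality holds for a commuting pair with the same data.
\end{corollary}

\section{Proof of Main Result}\label{sec:proofs}

The following lemma lets one constant do the work of a pointwise optimal choice.

\begin{lemma}\label{lem:exchange}
Let $\alpha\colon(0,\infty)\to[0,w]$ and $\beta\colon(0,\infty)\to[0,\infty)$ be non-increasing. For all $A\in[0,w]$ and $y>0$,
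\[
\alpha(y)\wedge(w-A)+\beta(y)\wedge A\ \le\ \bigl(\alpha(y)+\beta(y)\bigr)\wedge w .
\]
If $A=\sup_y\,[(w-\alpha(y))\wedge\beta(y)]$, then equality holds for every $y$.
\end{lemma}

\begin{proof}
The inequality is clear. Let $A$ be the supremum and fix $y$. The expression in the supremum is at most $w-\alpha(y)$ to the left of $y$ and at most $\beta(y)$ to the right. Hence $A$ lies between $w-\alpha(y)$ and $\beta(y)$. If $\beta(y)\le A\le w-\alpha(y)$, both sides equal $\alpha(y)+\beta(y)$. If $w-\alpha(y)\le A\le\beta(y)$, both sides equal $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $x$ for $x(u)$.

\emph{Step 1: a common coordinate.} For $1\le k\le n$ define
\[
y^-(u):=\int_u^{\Gamma(\pi_k-)}(\pi_k-x(s))\,ds\ \text{ on }J_{k-1},\qquad
y^+(u):=\int_{\Gamma(\pi_k)}^u(x(s)-\pi_k)\,ds\ \text{ on }J_k .
\]
These are Lipschitz bijections onto intervals $(0,Y^-)$ and $(0,Y^+)$, where $Y^\pm\in[0,\infty]$. The first is decreasing and the second increasing, and for both $|dy|=|x-\pi_k|\,du$. Equation (\ref{eq:mirror}) says that $y^-(u^\circ)=y^+(u)$. Define
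\[
\alpha_k(y^-(u)):=\frac{e(u)}{\pi_k-x}\quad(u\in J_{k-1}),\qquad\alpha_k(y):=0\quad(y\ge Y^-).
\]
Then $r=w_k-\alpha_k\circ y^+$ on $J_k$.

We claim that on each $J_k$ the function $r$ is non-decreasing with values in $[0,w_k]$. This is clear for $k=0$. If it holds on $J_{k-1}$, then on that interval
\[
\frac{e(u)}{\pi_k-x}=\left(r(u)\frac{x-\pi_{k-1}}{\pi_k-x}\right)\wedge w_k
\]
is non-decreasing in $u$ with values in $[0,w_k]$. So $\alpha_k$ is non-increasing with values in $[0,w_k]$, and the claim follows on $J_k$.

\emph{Step 2: the integral exists.} Let $\phi$ be the integrand in (\ref{eq:main}); it is bounded. If $x<\pi_1\wedge\frac12$ then $x-\ell(x)=w_0x\ge e$. If $x>\pi_n\vee\frac12$ then $1-x-\ell(x)=w_{n+1}(1-x)\ge e$. The remaining $u$ form a set of finite measure, because $\gamma$ is finite on compact subsets of $(0,1)$. So the negative part of $\phi$ is integrable.

\emph{Step 3: passing from $T$ to $e$.} Fix a splitting. For $k=0,\dots,n$ define $H_k$ to be zero off $\bigcup_jJ_j$, and
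\[
H_k(u):=\begin{cases}
e(u),&u\in J_j,\ j<k,\\
r(u)(x-\pi_k)\wedge B_{k+1}(\pi_{k+1}-x),&u\in J_k,\\
T(x),&u\in J_j,\ j>k .
\end{cases}
\]
Since $A_0=w_0$ and $B_{n+1}=w_{n+1}$, we have $H_0=T(x)$ almost everywhere and $H_n=e$. For $1\le k\le n$ define the non-increasing function
\[
\beta_k(y^+(u)):=B_{k+1}\frac{\pi_{k+1}-x}{x-\pi_k}\quad(u\in J_k),\qquad\beta_k(y):=0\quad(y\ge Y^+).
\]
Because $B_k\le w_k$, we have $H_{k-1}=e\wedge B_k(\pi_k-x)$ on $J_{k-1}$. Therefore
\begin{equation}\label{eq:diff}
H_k-H_{k-1}=\begin{cases}
(\pi_k-x)\,\bigl[\alpha_k-\alpha_k\wedge B_k\bigr](y^-(u)),&u\in J_{k-1},\\
(x-\pi_k)\,\bigl[(w_k-\alpha_k)\wedge\beta_k-A_k\wedge\beta_k\bigr](y^+(u)),&u\in J_k,
\end{cases}
\end{equation}
and the difference is zero elsewhere. The first bracket vanishes for $y\ge Y^-$ and the second for $y\ge Y^+$.

We check that both brackets have integrable negative parts on $(0,\infty)$. The first is non-negative. The second is at least $-w_k$, and it is zero if $w_k=0$. If $w_k>0$, it is non-negative as soon as $\alpha_k+\beta_k\le w_k$, so it suffices to show that $\alpha_k$ and $\beta_k$ tend to zero as $y\to\infty$. For $\alpha_k$ this is trivial when $Y^-<\infty$. Otherwise $J_{k-1}$ is unbounded, so $k=1$, $x\to0$ as $u\to-\infty$, and $\alpha_1\le w_0x/(\pi_1-x)\to0$. Likewise $Y^+=\infty$ forces $k=n$ and $x\to1$, so that $\beta_n\to0$.

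We may now change variables in (\ref{eq:diff}) and add the two parts. Using $\alpha+(w-\alpha)\wedge\beta=(\alpha+\beta)\wedge w$, we obtain
\[
N_k:=\int_J(H_k-H_{k-1})\,du=\int_0^\infty\bigl[(\alpha_k+\beta_k)\wedge w_k-\alpha_k\wedge B_k-\beta_k\wedge A_k\bigr]\,dy .
\]
By Lemma~\ref{lem:exchange}, $N_k\in[0,\infty]$.

\emph{Step 4: conclusion.} Almost everywhere,
\[
x\wedge(1-x)-\ell(x)-T(x)=\phi+\sum_{k=1}^n(H_k-H_{k-1}),
\]
and each term on the right has an integrable negative part. Hence for every splitting
\begin{equation}\label{eq:identity}
\int\bigl[\pi\wedge(1-\pi)-\ell(\pi)-T(\pi)\bigr]\gamma(d\pi)=\Lambda_f+\sum_{k=1}^nN_k .
\end{equation}
Together with Theorem~\ref{thm:rep} and Lemma~\ref{lem:split}(a), this proves the inequality in (\ref{eq:main}).

The number $N_k$ depends on the splitting only through $A_k$ and $B_{k+1}$. Given $B_{k+1}$, formula (\ref{eq:back}) reads $A_k=\sup_y[(w_k-\alpha_k)\wedge\beta_k]\in[0,w_k]$, and Lemma~\ref{lem:exchange} then gives $N_k=0$. So for the splitting (\ref{eq:back}) all the $N_k$ vanish. By Lemma~\ref{lem:split}(b) the associated pair has the given data and $\II_f=\Lambda_f$. In particular $\Lambda_f\ge0$.
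\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:split} and Theorem~\ref{thm:main}, $\Lambda_f-c$ is the minimum over splittings of $\sum_{i=0}^n\Phi(A_iv_i+B_{i+1}v_{i+1})$.

\emph{Step 1: unfolding.} The linear map $R_i$ fixes $v_i$ and reverses the order of the ratios $b/a$. For $h^2$ it preserves the positive quadrant and $\Phi$. In the other two cases it preserves the half-plane $a>0$, on which $\Phi\circ R_i-\Phi=4\theta_i^2a-4\theta_ib$ is linear.

Let $M_i:=R_1\cdots R_i$, with $M_0$ the identity. Then $M_i$ sends $v_i$ to $\hat v_i$ and $v_{i+1}$ to $\hat v_{i+1}$, and for $i\ge1$ the function $\Phi\circ M_i-\Phi$ is linear on the cone spanned by $v_i$ and $v_{i+1}$. Consequently
\[
\sum_{i=0}^n\Phi(A_iv_i+B_{i+1}v_{i+1})=\sum_{i=0}^n\Phi(A_i\hat v_i+B_{i+1}\hat v_{i+1})+\sum_{i=2}^{n+1}w_i\bigl[\Phi(v_i)-\Phi(\hat v_i)\bigr].
\]
It remains to minimise the first sum on the right, which we call $F$.

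The ratios of the $v_i$ decrease with $i$, so the ratios $t_i:=t(\{i\})$ alternate: $t_0>t_1<t_2>\cdots$. Also $a_i>0$, except possibly when $i\in\{0,n+1\}$ is even, and $a_i=0$ implies $b_i>0$.

\emph{Step 2: an isotonic regression.} Let $z$ minimise $\sum_i(a_iz_i^2-2b_iz_i)$ subject to $z_0\le z_1\ge z_2\le\cdots$. A minimiser exists: if $a_i=0$ it is best to set $z_i$ equal to its only neighbour, and the remaining problem is coercive. The optimality conditions give $\mu_0,\dots,\mu_n\ge0$ such that, with $\mu_{-1}=\mu_{n+1}=0$,
\begin{equation}\label{eq:kkt}
b_i-a_iz_i=(-1)^i(\mu_{i-1}+\mu_i),\qquad z_i=z_{i+1}\ \text{ whenever }\mu_i>0 .
\end{equation}
It follows that the sum of $b_j-a_jz_j$ is at most zero over any upper set, and is zero over any union of level sets of $z$. In particular $z$ takes the value $t(C)$ on a level set $C$. For $h^2$ these values are positive, because $b_i>0$ unless $i=n+1$ is odd, and then $z_{n+1}\ge z_n$.

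Fix $i$, and consider the upper set $U_*:=\{j\colon z_j\ge z_i\}$ and the lower set $D_*:=\{j\colon z_j\le z_i\}$. If $D\ni i$ is a lower set, then $U_*\setminus D$ is an upper set. So $\sum_{U_*\cap D}(b_j-a_jz_j)\ge0$, which gives $t(U_*\cap D)\ge z_i$. If $U\ni i$ is an upper set, so is its union with the complement of $D_*$. So $\sum_{U\cap D_*}(b_j-a_jz_j)\le0$, which gives $t(U\cap D_*)\le z_i$. Thus $z$ is given by (\ref{eq:maxmin}).

\emph{Step 3: the lower bound.} The linear function
\[
\lambda_\zeta(a,b):=a\,g(\zeta)+g'(\zeta)(b-\zeta a)
\]
is at most $\Phi$, with equality when $b=\zeta a$. Its derivative in $\zeta$ is $g''(\zeta)(b-\zeta a)$, so $\lambda_\zeta(\hat v_i)$ increases as $\zeta$ moves towards $t_i$.

Write $\{i,i+1\}=\{j,k\}$ with $j$ even and $k$ odd. We have $z_j\le z_k$ and $t_k<t_j$, while (\ref{eq:kkt}) gives $z_j\le t_j$ and $t_k\le z_k$. Hence $\zeta:=z_j\vee t_k$ lies in both $[z_j,t_j]$ and $[t_k,z_k]$, and
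\[
\Phi(A_i\hat v_i+B_{i+1}\hat v_{i+1})\ge A_i\lambda_\zeta(\hat v_i)+B_{i+1}\lambda_\zeta(\hat v_{i+1})\ge A_i\lambda_{z_i}(\hat v_i)+B_{i+1}\lambda_{z_{i+1}}(\hat v_{i+1}).
\]
Summing over $i$ gives
\begin{equation}\label{eq:F}
F\ge\sum_iw_i\lambda_{z_i}(\hat v_i)=\sum_C\Phi\Bigl(\sum_{i\in C}w_i\hat v_i\Bigr).
\end{equation}

\emph{Step 4: attainment.} Let $m_i:=\mu_{i-1}+\mu_i$. If $m_i>0$, take $A_i:=w_i\mu_i/m_i$ and $B_i:=w_i\mu_{i-1}/m_i$. If $m_i=0$, split $w_i$ in any permitted way; in this case $t_i=z_i$, so $\Phi(\hat v_i)=\lambda_{z_i}(\hat v_i)$.

When $\mu_i>0$, (\ref{eq:kkt}) shows that $z_i=z_{i+1}$ and that the vector $A_i\hat v_i+B_{i+1}\hat v_{i+1}$ has $b-z_ia=(-1)^i\mu_i+(-1)^{i+1}\mu_i=0$. So $\Phi$ and $\lambda_{z_i}$ agree on this vector. When $\mu_i=0$, only indices $j$ with $m_j=0$ contribute to the vector, and subadditivity of $\Phi$ bounds its $\Phi$-value by $A_i\lambda_{z_i}(\hat v_i)+B_{i+1}\lambda_{z_{i+1}}(\hat v_{i+1})$. Hence equality holds in (\ref{eq:F}).
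\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
From $\ell=\sum_jw_jG_j$ we read off $\eps_1=w_1\pi_1$ and $\eps_2=w_2(1-\pi_2)$. Suppose first that all $w_i>0$. We have $\kappa=\theta_2/\theta_1$ and, in the coordinates $(a,b)$,
\[
\hat v_0=(0,1),\quad\hat v_1=(\pi_1,1-\pi_1),\quad\hat v_2=\bigl((1-\pi_2)/\theta_1,\ \theta_1\pi_2\bigr),\quad\hat v_3=(\kappa,0).
\]
Since $\sum_jw_jv_j=(1,1)$, it follows that
\[
w_0\hat v_0+w_1\hat v_1=(\eps_1,\,1-\eps_2),\qquad w_2\hat v_2+w_3\hat v_3=\bigl(\kappa(1-\eps_1),\,\eps_2/\kappa\bigr).
\]
As $a_0=b_3=0$, (\ref{eq:kkt}) forces $z_0=z_1$ and $z_2=z_3$. The sets $\{0,1\}$ and $\{2,3\}$ are separate level sets exactly when $t(\{0,1\})>t(\{2,3\})$, that is, when $\eps_1\eps_2<\kappa^2(1-\eps_1)(1-\eps_2)$. Formula (\ref{eq:closed}) now gives the two expressions, which agree in the case of equality.

For $h^2$ the minimum over splittings is continuous in the data, and so is the stated bound. This covers the data for which some $w_i$ vanishes.
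\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
We use the following theorem of Rosenlicht~\cite{Ros}, much as it is applied to Lambert's function in~\cite{BCDJ}. Let $k$ be a differential field of characteristic zero, and let $y,z$ lie in a Liouvillian extension of $k$ with the same constants. If $y'/y=z'$ and $k(y,z)$ is algebraic over both $k(y)$ and $k(z)$, then $y$ and $z$ are algebraic over $k$.

Suppose $L$ is Liouvillian on an interval, which we shrink so that the parameter $t$ in (\ref{eq:fht}) is an analytic function of $V$. Differentiating (\ref{eq:fht}) gives $dL/dt=t\,dV/dt$, so $t=dL/dV$. Thus $z:=2t$ and $y:=\exp z$ are Liouvillian over $k:=\mathbb C(V)$. The first equation in (\ref{eq:fht}) becomes
\[
(Vz+2)(y-1)^2-2z(y^2-1)+2z^2y=0 .
\]
As a polynomial in $z$ this has leading coefficient $2y\ne0$. As a polynomial in $y$, its coefficients of $1$ and $y^2$ differ by $4z\ne0$. So Rosenlicht's theorem applies, and $y$ and $z$ are both algebraic over $\mathbb C(V)$. This contradicts the algebraic independence of $z$ and $\exp z$ over $\mathbb C$.
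\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
The function $\psi(\pi):=\frac12(1-\|\pi\rho-(1-\pi)\sigma\|_1)$ satisfies the hypotheses of Lemma~\ref{lem:split}(a). Let $E_t(\rho,\sigma):=\tr(\rho-t\sigma)_+$. Frenkel's formula~\cite{Frenkel}, in the form given in~\cite{HT}, states that
\[
\tr\rho(\ln\rho-\ln\sigma)=\int_1^\infty\left[\frac{E_t(\rho,\sigma)}t+\frac{E_t(\sigma,\rho)}{t^2}\right]dt .
\]
Substitute $t=(1-\pi)/\pi$ in the first term and $t=\pi/(1-\pi)$ in the second. The right side becomes
\[
\int_0^1\frac{\pi\wedge(1-\pi)-\psi(\pi)}{\pi^2(1-\pi)}\,d\pi ,
\]
which is at least $\Lambda_f$ by Lemma~\ref{lem:split}(a) and (\ref{eq:identity}). The extremal pair of Theorem~\ref{thm:main}, regarded as diagonal matrices, gives equality.
\end{proof}

\section{Conclusion}

The best Pinsker inequality for any $f$-divergence and any finite set of priors can be written down without solving an optimisation problem. It is algebraic for the Hellinger, $\chi^2$ and triangular divergences, while for Kullback-Leibler divergence it is not even Liouvillian. Our argument needs the values $V_{\pi_i}$ to be known exactly and compares only two distributions. We have no similar formula when the values are merely known to lie in intervals, or for three or more distributions.

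\appendix
\section{History of the Problem}\label{sec:history}

For the variational divergence alone, the tight bound is due to Fedotov et al.~\cite{FHT} for $\KL$ and to Gilardoni~\cite{Gil} for general $f$. Sason~\cite{Sason} gave bounds in terms of one $V_\pi$ at an arbitrary prior. Harremo\"es and Vajda~\cite{HV} described the joint range of any two $f$-divergences. Wienecke et al.~\cite{WKS} recently obtained bounds for many quantum divergences in terms of the trace distance. Each of these results uses a single constraint.

The problem with several priors was posed by Reid and Williamson~\cite{RW}, who reduced it to (\ref{eq:rw}). Guntuboyina et al.~\cite{GSS} showed that distributions on $n+2$ points suffice under $n$ constraints on arbitrary finite $f$-divergences. For constraints of the form $V_{\pi_i}\ge D_i$ they showed that $n+1$ points suffice and that the problem is a convex programme. Its value is the minimum of $\Lambda_f$ over the data meeting these constraints, so $\Lambda_f$ is at least as strong a bound when the $V_{\pi_i}$ are known exactly.

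The same extremal problem occurs in other fields. Davis et al.~\cite{DOR} bound the price of a convex payoff given finitely many put prices. Their upper bound is explicit. Their lower bound is the value of a semi-infinite linear programme, for which they show that one atom between consecutive strikes is enough. We therefore do not claim the number of points in Theorem~\ref{thm:main} as new. Mehran~\cite{Mehran} bounded the Gini index given points on a Lorenz curve. That is the case of constant $\gamma$, so our formula for $\Delta$ may overlap with the literature following his paper. The extremal role of the interpolant $\ell$ is also used in privacy accounting~\cite{DGKKM}.

Several of our tools are classical: greedy matching from the end of a path, the unfolding of a billiard trajectory, and the max--min formula of isotonic regression~\cite{RWD}, whose usual proof we followed. To our knowledge the relaxation along mirror images, the resulting formulas (\ref{eq:main}) and (\ref{eq:back}), the closed forms for $h^2$ and $\chi^2$ with $n\ge2$, and Proposition~\ref{prop:liouville} are new. Corollary~\ref{cor:quantum} is a direct consequence of our bound and Frenkel's formula.

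\end{document}
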